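\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\title{Piecewise smooth bodies invisible\\ in any finite set of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider invisibility of mirror bodies in geometrical optics. Given finitely many directions and finitely many points in $\R^d$, $d\ge2$, we construct a body invisible in these directions and from these points. Its boundary consists of finitely many smooth pieces, and it is connected if $d\ge3$. This proves a conjecture of Plakhov and answers questions of Plakhov and Roshchina, whose bodies invisible in 2 and 3 directions were fractal. With infinitely many pieces we attain any countable set of directions.
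\end{abstract}

\begin{quote}
{\small {\bf Mathematics subject classifications:} 37D50, 78A05, 49Q10}
\end{quote}
\begin{quote}
{\small {\bf Key words and phrases:} Billiards, invisible bodies, geometrical optics, systems of mirrors.}
\end{quote}

\section{Introduction}

Can an object coated with a mirror be shaped so that, to certain observers, it does not seem to be there? In geometrical optics this is a question about the billiard in the exterior of a body. The body is invisible in a direction if almost every ray coming in that direction returns, after finitely many reflections, to the line along which it came. Invisibility from a point is defined in the same way. The subject grew out of Newton's problem of minimal resistance. Bodies invisible in one direction were found by Aleksenko and Plakhov \cite{AP}, while no body is invisible in all directions \cite{PR}.

Plakhov and Roshchina \cite{fractal} attained any two directions in the plane and three orthogonal directions in space, using bodies with infinitely many pieces. They asked whether $d$ directions in $\R^d$ are possible without a fractal construction, how many directions can be attained, and whether additional directions must be paid for by additional connected components. Plakhov \cite{Pl} then attained any finite set of directions in the plane whose angles are commensurable with $\pi$, again with infinitely many pieces. He conjectured that for any finite set of directions and points there is a finite or countable union of domains invisible in these directions and from these points.

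Here we prove this conjecture in every dimension $d\ge2$, and show that fractals are not needed for it. Our body has finitely many smooth boundary pieces and is connected when $d\ge3$ (Theorem~\ref{t:main}). In the plane, neither connectedness nor infinitely many directions is possible for such bodies. We also show that any convex body can be hidden, within an arbitrarily small neighbourhood of itself, from finitely many directions by finitely many pieces (Theorem~\ref{t:convex}), and from countably many directions and points by countably many pieces (Theorem~\ref{t:count}).

The idea of compressing the incident flows and leading them around the body is taken from \cite{Pl}; thin bundles of rays are also rearranged by mirrors in \cite{ABS}. In \cite{Pl} the added mirrors are themselves visible, and hiding them takes infinitely many steps. We avoid this by taking in all the light through the surface of a special polytope. Flat mirrors just under the surface separate the flows from one another, and all the remaining work is done in the dark interior.

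Section~\ref{s:def} gives the definitions and recalls what is known. The flows are separated in Section~\ref{s:sep}, and the body is assembled in Section~\ref{s:body}. Section~\ref{s:hide} deals with hiding a given body, and Section~\ref{s:sum} lists the questions that remain.

\section{Bodies, sources and invisibility}\label{s:def}

A particle moves with unit speed and is reflected specularly at regular points of the boundary of a body in $\R^d$, $d\ge2$. Its motion is undefined after it hits a singular point.

\begin{definition}
A {\em piecewise smooth body} is a nonempty compact semialgebraic set that is the closure of its interior. A {\em fractal body} is a bounded countable union of disjoint piecewise smooth bodies. Only these pieces reflect; points at which they merely accumulate are not obstacles.
\end{definition}

A piecewise smooth body thus has finitely many components, and its boundary consists of finitely many smooth hypersurfaces and a set of smaller dimension.

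\begin{definition}
A {\em source} is a point of $\R^d$ or a direction $\pm v$, regarded as a point at infinity. Its {\em pencil} is the set of lines through it. A body $B$ is {\em invisible from a source} lying outside $\conv B$ if, for almost every line $\ell$ of the pencil, a particle arriving along $\ell$ leaves along $\ell$ in the same direction after finitely many reflections.
\end{definition}

The orientation of $\ell$ does not matter, since the motion is reversible. Null sets of lines are ignored throughout.

Bodies with finitely many pieces were known for one direction \cite{AP}, for two orthogonal directions in $\R^3$ \cite{PR} (likewise for $d-1$ in $\R^d$), and for one point \cite{one}. Invisibility from two points was obtained in \cite{two}, and approximate invisibility in most directions in \cite{BK}. The fractal body of \cite{Pl} can be placed between any two concentric discs. It is suggested there that this should remain true for arbitrary angles, for arbitrary nested convex bodies and in higher dimensions. On the negative side, a compact plane set bounded by finitely many $C^1$ arcs has only finitely many directions of invisibility \cite{finite}.

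We use the following coordinate $\xi\in\R^{d-1}$ on a pencil. For a direction $v$, let $\xi$ be the point where the line meets $v^\perp$. For a point $O$, let $\omega$ be the unit vector of the line pointing from $O$ to the body, fix a unit vector $p$ (the {\em pole}), and put
$$
\xi=\frac{\omega-(p\cdot\omega)p}{1-p\cdot\omega}\in p^\perp .
$$
This is stereographic projection. The lines lying in a hyperplane through the source therefore form a sphere or a hyperplane in the coordinate $\xi$; we call both {\em spheres}. A set of lines is {\em elementary} if it is a finite Boolean combination of regions bounded by spheres.

A {\em beam} is a family of rays whose lines pass through a common {\em centre}, possibly at infinity. Besides flat mirrors we need two classical properties of paraboloids. The second is also the basis of \cite{fractal}.

\begin{itemize}
\item[(A)] Let a beam have a finite centre $O'$, let $b$ be a unit vector and let $\kappa>0$. The paraboloid $|x-O'|\mp b\cdot(x-O')=\kappa$ meets the ray with velocity $\omega'\ne b$ at $O'\pm\kappa\omega'/(1-b\cdot\omega')$ and reflects it into the direction $b$. The upper signs are for a diverging beam and the lower signs for a converging one.
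\item[(B)] Let two paraboloids be homothetic with respect to their common focus. A beam parallel to the axis, reflected towards the focus by the larger one and then reflected by the smaller one, keeps its direction and is transformed by the homothety. Run backwards, the pair expands the beam.
\end{itemize}

\section{Separating the incident flows}\label{s:sep}

Fix distinct sources $O_1,\dots,O_N$ and $0<\ve<1$. A point $x_0\in\R^d$ is {\em admissible} if it does not lie in the projective span of any $d$ or fewer sources. All points outside finitely many hyperplanes are admissible, and all points are admissible if the sources are directions. Fix an admissible point, take it as the origin, and let $U(r)$ be the closed ball of radius $r$ about it. For each finite source $O_i$ take a pole orthogonal to $O_i-x_0$.

The body will lie in $U(r)$ with $r$ small. Dilate by $1/r$, so that it lies in $U(1)$. The source $O_i$ then has homogeneous coordinates $(v_i,r\tau_i)$, where $|v_i|=1$, $\tau_i=1/|O_i|$ for a point and $\tau_i=0$ for a direction. As $r\to0$, the lines of its pencil that meet $U(1)$ become parallel to $v_i$. We design the mirrors for $r=0$ and check that they still work for small $r$. If all the sources are directions, $r$ plays no role.

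Admissibility means that the span of any $d$ or fewer vectors $(v_i,\tau_i)$ projects injectively to $\R^d$. In particular $v_i\ne\pm v_j$ for $i\ne j$. Call a subspace $V\ne\R^d$ {\em special} if it is spanned by some of the $v_i$; this includes $\{0\}$. Applying injectivity to a basis of $V$ chosen among the $v_i$, together with one more $v_j\in V$, we find a vector $z_V$ such that
\begin{equation}\label{e:z}
z_V\cdot v_i=\tau_i\quad\text{whenever } v_i\in V .
\end{equation}

\subsection{A polytope without grazing rays}

We need a polytope each of whose facets is either parallel to a given flow or met by it at an angle much larger than the size of the facet.

\begin{proposition}\label{p:K}
For every sufficiently small $q>0$ there is a simple convex polytope $K\subset\inn U(1)$, containing the origin, with the following property. For each facet $F\subset\{u\cdot x=h\}$, where $u$ is the outer unit normal, there is $0<\rho\le q$ such that $h>\sqrt{1-\rho^2}$ and, for every $i$,
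$$
\text{either}\quad u\cdot v_i=0\quad\text{or}\quad |u\cdot v_i|>20\rho .
$$
\end{proposition}

\begin{proof}
Let $\gamma>0$ be a lower bound for $\dist(v_i,V)$ over all special $V$ and all $v_i\notin V$. Take $q$ with $\gamma(\frac1{2q}-2)>20$ and put $\rho_k=q^{d-k}$. For each special $V$, with $k=\dim V$, impose finitely many inequalities $u\cdot x\le h$ with unit vectors $u\perp V$ and $h>\sqrt{1-\rho_k^2}$, chosen so that together they imply
$$
\dist(x,V)^2\le 1-\rho_k^2/4 .
$$
For generic values of the numbers $h$, all these inequalities define a simple polytope $K$. The case $V=\{0\}$ shows that $K\subset\inn U(1)$.

Let a facet $F$ come from $V$, put $\rho=\rho_k$, and take $x\in F$. Then $|x-hu|<\rho_k$. If $v_i\in V$, then $u\cdot v_i=0$. Otherwise let $\pi$ be the orthogonal projection onto $V'=V+\R v_i$. If $V'$ is special, then
$$
|\pi x|^2=|x|^2-\dist(x,V')^2\ge\rho_{k+1}^2/4-\rho_k^2,
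$$
and hence $|\pi u|\ge|\pi x|-\rho_k\ge\rho_{k+1}/2-2\rho_k$. The last bound also holds if $V'=\R^d$, since then $|\pi u|=1$. As $u\perp V$, we get $|u\cdot v_i|=|\pi u|\dist(v_i,V)>20\rho_k$.
\end{proof}

Fix such a $K$, with $q<1/100$ and $3q^2<\ve$. For each facet let $V$ be the span of the $v_i$ orthogonal to $u$, and replace its inequality by
$$
(u+rh\,z_V)\cdot x\le h .
$$
By (\ref{e:z}), the new hyperplane passes through every source with $u\cdot v_i=0$, so almost no line of such a source crosses the new facet. Call the resulting polytope $K_r$. Since $K$ is simple, $K_r$ has the same combinatorial type for small $r$, and its vertices tend to those of $K$. The barycentric subdivision divides $\partial K_r$ into $(d-1)$-simplices $T_r$, which tend to simplices $T\subset\partial K$. The cones $C_T=\conv(\{0\}\cup T_r)$ have disjoint interiors, and we work in each of them separately.

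\subsection{Funnels}

Fix $T$, and let $u,h,\rho$ be the data of its facet. Let $\mathcal V$ be the set of those vectors $v=\pm v_i$ for which $u\cdot v<0$. A particle of one of the pencils that enters $K_r$ through $T_r$ has velocity $v+o(1)$ as $r\to0$, with $v\in\mathcal V$. The vector $v$ determines the source and the orientation. If $\mathcal V$ is empty, we build nothing in $C_T$.

Choose a point $A$ close to one half of the centroid of $T$. Then $A\in\inn C_T$. Consider the billiard in the simplicial cone with apex $A$ spanned by $T_r$. Since $T$ lies within distance $\rho$ of $hu$, the unit vector $\nu=(x-A)/|x-A|$ satisfies $|\nu-u|<4\rho$ throughout this cone, and $|x-A|>0.4$ on $T_r$.

The walls pass through $A$, so reflections do not change $\phi(t)=\dot x\cdot\nu$. Between reflections $\phi'=(1-\phi^2)/|x-A|$. For a particle entering at time $0$, Proposition~\ref{p:K} gives $\phi(0)<-16\rho$, and $\phi'<4$ for $t\le\rho$. Therefore
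\begin{equation}\label{e:down}
\dot x\cdot u<-8\rho\qquad(0\le t\le\rho).
\end{equation}

Let $s_1,\dots,s_d$ be the linear parts of the reflections in the walls for $r=0$. A word in the $s_i$ is {\em reduced} if neighbouring letters differ. Part (i) below is a form of Sinai's theorem \cite{Sinai}; see also \cite{Chen}.

\begin{proposition}\label{p:funnel}
{\rm(i)} The number of reflections in the cone is bounded by a constant $n$, uniformly for small $r$.

{\rm(ii)} For almost every choice of $A$, the vectors $gv$, where $g$ is a reduced word (possibly empty) and $v\in\mathcal V$, are pairwise distinct.
\end{proposition}

\begin{proof}
(i) The inner unit normals $n_i$ are linearly independent. Hence there is $c>0$, independent of small $r$, such that for every set $I$ of indices and every $y=\sum_{i\in I}\beta_in_i$ we have $|y|\ge c\sum|\beta_i|$ and $\max_{i\in I}|y\cdot n_i|\ge c|y|$.

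Take a piece of trajectory that hits only walls from $I$, and let $y$ be the projection of the velocity onto the span of their normals. Then $|y|$ is constant, and each reflection adds to $y$ a vector $\beta n_i$ with $\beta>0$. So the sum of all the $\beta$ is at most $2|y|/c$. On a subpiece that hits every wall of $I$, each $y\cdot n_i$ changes sign, so the sum of its $\beta$ is at least $c|y|$. There are thus at most $2/c^2$ disjoint such subpieces, and (i) follows by induction on $|I|$.

(ii) It suffices to show that $gv\ne v'$ for almost every $A$, where $g=s_{i_1}\cdots s_{i_k}$ is a fixed nonempty reduced word and $v,v'\in\mathcal V$. Let $m_i\perp u$ be the inner unit normal to the $i$th side of $T$. The $i$th wall has normal $m_i+\alpha_iu$, and $\alpha_1,\dots,\alpha_d$ are local coordinates for $A$. The product $v'\cdot gv$ is a rational function of them, so we need only show that it is not constant.

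Put all $\alpha_i=\alpha$ and write $\tilde n_i=m_i+\alpha u$, so that $s_i=\mathrm{Id}-2\tilde n_i\tilde n_i^{\,\top}/(1+\alpha^2)$. At $\alpha=\sqrt{-1}$ the polynomial $(1+\alpha^2)^k\,v'\cdot gv$ takes the value
$$
(-2)^k(v'\cdot\tilde n_{i_1})(\tilde n_{i_1}\cdot\tilde n_{i_2})\cdots(\tilde n_{i_k}\cdot v),
$$
the products being bilinear. The middle factors have the form $m_i\cdot m_j-1$ with $i\ne j$, and the outer ones have imaginary parts $v'\cdot u$ and $v\cdot u$. None of them vanishes, so $v'\cdot gv$ has a pole.
\end{proof}

Fix $A$ as in (ii). Introduce orthonormal coordinates $x_1,\dots,x_d$ centred at $(h-\rho^2)u$, with the $x_d$-axis very close to the direction $-u$. We call $x_d$ the {\em depth}. The part of $\conv(\{A\}\cup T_r)$ where $x_d\le0$ is the {\em funnel}, and its section $x_d=0$ is the {\em neck}. The neck lies in $\inn C_T$.

Let $\mathcal A$ be the set of the vectors $gv$ with positive last coordinate, where $g$ is a reduced word of length at most $n$ and $v\in\mathcal V$. By (\ref{e:down}), every entering particle that avoids the edges crosses the neck, with velocity $a+o(1)$ for some $a\in\mathcal A$. By (ii), the vector $a$ determines the source, the orientation and the sequence of reflections.

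Let $s_0$ be the reflection reversing $x_1$. We take the $x_1$-axis in general position, so that the $2|\mathcal A|$ vectors $a$ and $s_0a$, $a\in\mathcal A$, are distinct.

\subsection{Combs}\label{ss:comb}

Below the neck we place a comb, which we first describe on a unit scale. Choose $M\ge1$ with $|a_1|<Ma_d$ for all $a\in\mathcal A$, put $c=1/(2M)$, and take a small $\theta>0$. The {\em channels} of the comb are the sets
$$
x_d>0,\qquad j+\theta\min(x_d,c)<x_1<j+1-\theta\min(x_d,c)\qquad(j\in\mathbb Z).
$$
They are separated by solid {\em blades} with sharp upper edges. Below the depth $c$, a channel has parallel walls at distance $l=1-2\theta c$, and a blade has thickness $2\theta c$.

Let $s_\pm$ be the reflections of velocities in the two slanted faces. The $6|\mathcal A|$ vectors $sa$ and $s_0sa$, with $s\in\{\mathrm{Id},s_+,s_-\}$, arise from the vectors $a$ and $s_0a$ by rotations through $0$ and $\pm2\arctan\theta$ in the $(x_1,x_d)$-plane. Fix $\theta<1/4$ so small that they are distinct and that each of them, $w$, satisfies $0<|w_1|<Mw_d$. Let $\mathcal W$ consist of those with $w_1>0$. Each $w\in\mathcal W$ comes from exactly one pair $(a,s)$.

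We now cut {\em windows} in the right wall of every channel. It is essential that $\mathcal W$ does not depend on how sparse they are.

\begin{proposition}\label{p:comb}
For every integer $P\ge10$ there are $\sigma,\eta>0$ and a system of windows, each a $(d-1)$-cube of side $\sigma$, with the following properties.
\begin{itemize}
\item[\rm(i)] The half-balls of radius $\varrho=P\sigma/3$ behind the centres of the windows are disjoint and lie in the blades.
\item[\rm(ii)] A particle that crosses $x_d=0$ with velocity within $\eta$ of some $a\in\mathcal A$, and avoids the edges, reaches a window. The length of its path and the number of its reflections are bounded.
\item[\rm(iii)] It arrives with velocity within $\eta$ of some $w\in\mathcal W$. The window and $w$ determine $a$ and the sequence of reflections.
\end{itemize}
\end{proposition}

\begin{proof}
While descending to the depth $c$, the particle changes $x_1$ by less than $1/2<l$. So it is reflected there at most once, by some $s$. After that its velocity alternates between vectors close to $w$ and to $s_0w$, where $w$ corresponds to $(a,s)$.

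Ignore the windows for a moment, and use $(x_2,\dots,x_d)$ as coordinates on the right wall. The successive impacts on this wall are
\begin{equation}\label{e:hits}
y_k=y_0+k\Delta_w+o(1),\qquad \Delta_w=\frac{2l}{w_1}(w_2,\dots,w_d),
\end{equation}
where $o(1)\to0$ as $\eta\to0$, uniformly for bounded $k$. Let $\delta_w>0$ be the last coordinate of $\Delta_w$. The sign of the first coordinate of $sa$ is determined by $w$. Hence the depth of $y_0$ lies, up to $o(1)$, in an interval $I_w$ of length $\delta_w/2$ that depends only on $w$.

Take $\sigma$ with $P\sigma<\theta c$ and $\sigma<\delta_w/4$ for all $w$, and let $\Lambda=P\sigma\mathbb Z^{d-1}$. Choose cubes $Q_1,\dots,Q_J$ of side $\sigma$ such that the $\Lambda$-translates of the concentric cubes of side $\sigma/2$ cover $\R^{d-1}$. Choose positive integers $k(w,j)$ such that the intervals
$$
I_{w,j}=I_w+k(w,j)\,\delta_w\qquad(w\in\mathcal W,\ 1\le j\le J)
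$$
are at distance more than $1$ from each other and from $[0,c]$. For each $(w,j)$, declare to be windows those cubes of the family $Q_j+\Lambda+k(w,j)\Delta_w$ that contain a point with depth in $I_{w,j}$. The centres of the windows are at least $P\sigma$ apart, which gives (i).

The point $y_0$ lies in the half-size cube of some $Q_j+\zeta$ with $\zeta\in\Lambda$. By (\ref{e:hits}), for small $\eta$ the impact with number $k(w,j)$ lies in a window. So the particle reaches a window at this impact or earlier, which is (ii).

Finally, the intervals $I_w+k\delta_w$ are separated by gaps of length $\delta_w/2>2\sigma$. For small $\eta$, the window and $w$ therefore determine the number $k$ of the impact. They also determine the channel and the pair $(a,s)$, which proves (iii).
\end{proof}

The number $P$ will be fixed in Section~\ref{ss:compress}, in terms of $\mathcal W$ alone. Choose a box $N'\times[0,l_0]\subset\inn C_T$, where $N'\subset\{x_d=0\}$ is a convex polytope containing the neck in its interior. We take the box so small that it lies, like the funnel, in $\{u\cdot x>h-2\rho^2\}$, and hence outside $U(1-3q^2)$. Shrink the comb until all paths from the neck to the windows, and the half-balls behind these windows, lie in the box, away from its sides and bottom. Keep only the parts of the channels inside the box. From now on $\sigma$ and $\varrho$ denote the shrunken sizes.

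Do this for every $T$, and let $S$ be the open set obtained from $\inn K_r$ by removing $U(1-\ve)$, the closed funnels and the closed channels. It is connected: a funnel and its box do not separate their cone, and each blade is attached to the bottom of its box.

For small $r$ we have achieved the following. Almost every particle of the pencils that enters $K_r$ passes through a window into $S$. The particles that pass through a given window with velocity close to a given $w$ form a single beam, which is the image of a part of one oriented pencil under one isometry.

The sequence of reflections and the window can change only when the path meets an edge of a wall or of a window. By unfolding, the lines for which this happens lie in finitely many hyperplanes through the source. So each pencil is divided by finitely many spheres into cells on which this sequence and the window are constant.

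\section{A body invisible from finitely many sources}\label{s:body}

We prove more than invisibility, because this will be needed in Section~\ref{s:hide}. A {\em port} of a convex polytope is an elementary set $X$ of lines of one of the pencils, all meeting the interior of the polytope, together with one of the two orientations. A {\em link} is a pair of ports $X,X'$ and a bijection $f\colon X\to X'$ that is a similarity in the coordinates $\xi$. A body {\em realizes} the link if, for almost every $\ell\in X$, the particle arriving along $\ell$ leaves along $f(\ell)$, against the orientation of $X'$.

\begin{proposition}\label{p:links}
Let $x_0$ be admissible for a finite set of sources, and let $0<\ve<1$. For all sufficiently small $r$ there is a convex polytope $\mathcal K\subset U(r)$ with the following property. Every finite family of links, whose ports are pairwise disjoint as sets of oriented lines, is realized by a piecewise smooth body $B$ with
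$$
U((1-\ve)r)\subset B\subset\mathcal K .
$$
The number of reflections along the links is bounded, and $\inn B$ is connected if $d\ge3$. If all the sources are directions, $r$ is arbitrary.
\end{proposition}

We keep the dilated picture, in which $\mathcal K$ is $K_r$, and follow only the particles belonging to the ports. The proof occupies the next three subsections.

\subsection{Compressing the beams}\label{ss:compress}

Consider a window with centre $o$ and the beam corresponding to $w\in\mathcal W$. Let $G$ be the linear part of the isometry that takes the pencil to this beam. If the source is a direction, let $b$ be any unit vector orthogonal to $w$. If it is a point with pole $p$, let $b=\pm Gp$, the sign being $+$ for lines oriented away from the source. By the choice of the pole, $b\cdot w\to0$ as $r\to0$. Draw the zigzag with vertices $o$ and
$$
Z_1=o+\tfrac12\varrho w,\quad Z_2=Z_1+\delta\varrho b,\quad Z_3=Z_2+\delta\varrho w,\quad Z_4=Z_3+\delta\varrho b .
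$$
For a small $\delta$ depending only on $\mathcal W$, the zigzags of one window lie in its half-ball and meet only at $o$, so they form a tree. Let $N_1$ be the union of the closed $\delta'\varrho$-neighbourhoods of these trees. Here $\delta'\ll\delta$ also depends only on $\mathcal W$, and is so small that the neighbourhoods consist of thin tubes. Each tree touches $\partial S$ at a single point, so $S\setminus N_1$ is connected.

At $Z_1$ put a mirror that turns the beam into the direction $b$. For a direction it is flat. For a point it is the paraboloid (A) through $Z_1$. In that case the centre $O'$ of the beam is far away, so the mirror is nearly flat. The ray with coordinate $\xi$ has velocity $\pm G\omega$, and by (A) it is reflected along the line $O'+\kappa G\xi+\R b$. In both cases we get a parallel beam whose cross-section is related to $\xi$ by a similarity.

Next use the pair (B) with focus $Z_3$ and homothety ratio $\lambda$, the larger paraboloid passing through $Z_2$. The beam now travels along the axis $Z_3+\R b$, and the displacement of its rays from the axis is
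\begin{equation}\label{e:thin}
y=\lambda\Phi(\xi),
\end{equation}
where $\Phi$ is a similarity independent of $\lambda$ and $\xi$ ranges over a bounded set. We call such beams {\em thin}.

The window has side $\sigma=3\varrho/P$, and the divergence of the incoming beam tends to zero with $r$. So if $P$ is large enough in terms of $\mathcal W$, and $r$ and $\lambda$ are small, all this light stays well inside $N_1$ until it passes $Z_4$. We now fix $P$, then the combs, and then $r$. None of these choices depends on the links. The parameter $\lambda$ is common to all beams and will be chosen last.

\subsection{Connecting the beams}

To the spheres found at the end of Section~\ref{ss:comb} add the spheres bounding the ports. They divide each port into cells, and each cell goes entirely into one thin beam. For a link $(X,X',f)$ and cells $Y\subset X$, $Y'\subset X'$, call $Y\cap f^{-1}(Y')$ and $f(Y)\cap Y'$ {\em matching strands}.

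A thin beam can be split along any sphere. Place at $45^\circ$ to the axis a flat mirror that intercepts exactly the rays whose $\xi$ lies on one side of the sphere, choosing an unbounded side. This gives two thin beams with perpendicular axes. Prolong each zigzag slightly beyond $N_1$ and attach to it a small binary tree of such splitters, which separates first the cells and then the strands in each cell. Every strand now has its own axis.

Take two matching strands, of the forms $\lambda\Phi(\xi)$ and $\lambda\Phi'(\xi')$. Join the ends of their axes by a polygonal line in $S\setminus N_1$, and put a flat mirror at each vertex. The first strand then arrives along the axis of the second, moving in the opposite direction, in the form $\lambda\Psi(\xi)$ for some similarity $\Psi$. We want to replace $\Psi$ by $\Phi'f$.

The similarity $\Phi'f\Psi^{-1}$ is a composition of a homothety $y\mapsto\mu y$, $\mu>0$, and of reflections in hyperplanes $m\cdot y=c$. So it suffices to subject the beam to this homothety and to the reflections in the hyperplanes $m\cdot y=\lambda c$. Each of these maps is produced by a small detour on the last side of the polygonal line.

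\begin{itemize}
\item For the homothety use a pair (B), followed by two parallel flat mirrors that bring the axis back to its place.
\item For the reflection, let the axis make a triangular detour in the plane spanned by itself and $m$, with flat mirrors at the three vertices. The product of the three reflections preserves the oriented axis, reverses the orientation of this plane and fixes the directions orthogonal to it. Thus it reflects the cross-section in $m\cdot y=0$. Now translate the three mirrors by $\lambda cm$.
\end{itemize}

After these corrections, the particle that came in along $\ell$ moves backwards along the path of the particle that would come in along $f(\ell)$. It therefore leaves $K_r$ as the link prescribes.

All the axes together form a finite graph $\Gamma$, independent of $\lambda$. We choose it so that no vertex lies on a segment not adjacent to it. Segments may cross, which does no harm. Let $N_2$ be a thin closed tubular neighbourhood of the part of $\Gamma$ beyond the points $Z_4$, and take $\lambda$ so small that the thin beams and their mirrors lie well inside $N_1\cup N_2$.

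\subsection{The body}

Let $\mathcal L$ be the closure of the union of the paths prescribed above, taken over the interiors of all strands. There are finitely many families of paths, each with finitely many reflections in hyperplanes and paraboloids, so $\mathcal L$ is semialgebraic. Call the open set $\inn K_r\setminus\mathcal L$ {\em dark}. It contains $U(1-\ve)$ and $S\setminus(N_1\cup N_2)$.

If $d=2$, let $B$ be the closure of the dark set. If $d\ge3$, let $B$ be the closure of its component containing $U(1-\ve)$. In this case a graph does not separate a connected open set, so $S\setminus(N_1\cup N_2)$ is connected and lies in that component. In both cases $B$ is a piecewise smooth body, and for $d\ge3$ its interior is connected.

We check that almost every prescribed path is a billiard trajectory in the complement of $B$. No leg of a path passes through the centre of its beam. Hence the neighbouring paths fill a neighbourhood of each interior point of the leg, and the leg does not meet $B$ between reflections. They also fill the front side of the mirror near each reflection point.

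It remains to see that the back side is dark and is joined to $S\setminus(N_1\cup N_2)$ by a dark path. There are three cases.

\begin{itemize}
\item Behind a wall of a funnel or channel lies $S$, and the light in $S$ touches these walls only at the windows. If the point is close to a window, move away from the window just behind the wall until leaving $N_1$.
\item Near a splitter, the incident and reflected beams are in front of the plane of the mirror, and the transmitted beam lies over the other side of the splitting sphere. So the cylinder behind the mirror, over the unbounded side of the sphere, is dark near the vertex. It leads out of $N_2$.
\item Near any other mirror the only light consists of its incident and reflected beams. The prolongation of the incident ray beyond the mirror meets neither of them and leads out of the tube.
\end{itemize}

Thus near the reflection point $B$ coincides with the back side of the mirror. This proves Proposition~\ref{p:links}. \qed

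\medskip
Now, for each source, let $X$ be the set of all lines of its pencil that meet $\inn\mathcal K$, let $X'$ be the same set with the opposite orientation, and let $f$ be the identity. Almost all other lines miss $B$. We arrive at our main result.

\begin{theorem}\label{t:main}
For any finite set of directions and any finite set of points in $\R^d$, $d\ge2$, there is a piecewise smooth body invisible in these directions and from these points. The number of reflections is bounded, and for $d\ge3$ the interior of the body is connected. If only directions are given, the body can be placed between any two concentric balls.
\end{theorem}

\begin{remark}\rm
The restriction $d\ge3$ is necessary. Suppose that a piecewise smooth plane body with connected interior is invisible in the vertical direction. Take an invisible trajectory whose line passes through an interior point. Its reflection points lie strictly between the two vertical supporting lines, so it runs from top to bottom inside a narrower strip. A path in the interior of the body crosses this strip from left to right. The two curves must meet, which is impossible.
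\end{remark}

\begin{remark}\rm
Together with the result of \cite{finite} quoted in Section~\ref{s:def}, Theorem~\ref{t:main} gives a complete answer in the plane. There is a piecewise smooth body invisible in all directions of a given set if and only if the set is finite.
\end{remark}

\section{Hiding a given body}\label{s:hide}

Let $C\subset\inn C'$ be convex bodies, let $H=\inn C'\setminus C$, and let $\mathcal S$ be a finite set of sources outside $C'$. Choose $d$ linearly independent {\em auxiliary} directions not in $\mathcal S$. A {\em device} of radius $r$ is a polytope $\mathcal K$ given by Proposition~\ref{p:links}, with $\ve=1/4$, for the sources of $\mathcal S$ together with the auxiliary directions. Every point outside finitely many hyperplanes is the centre of devices of all sufficiently small radii. The {\em shadow} of a set from a source is the set of lines of the pencil that meet it.

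Suppose that we are given finitely many pairwise disjoint devices $\mathcal K_j,\mathcal K_j'\subset H$ and sets of lines $X_j$. For each $j$, assume that the two centres lie on one line of a pencil from $\mathcal S$, so that both devices can use the same coordinate $\xi$ on it. Assume also that $X_j$ is an elementary set of lines of this pencil meeting the interiors of both devices.

\begin{proposition}\label{p:detour}
One can add finitely many devices in $H$, with arbitrarily small total shadow from each source of $\mathcal S$, and put a piecewise smooth body in every device, so that the following holds for almost every line $\ell$ of the pencils of $\mathcal S$.
\begin{itemize}
\item[\rm(i)] If $\ell\in X_j$, a particle entering $\mathcal K_j$ along $\ell$ in the direction of $\mathcal K_j'$ leaves $\mathcal K_j'$ along $\ell$ in the same direction, and stays in $H$ in between.
\item[\rm(ii)] A particle entering any device along $\ell$ leaves it along $\ell$ in the same direction, unless $\ell\in X_j$ and the device is $\mathcal K_j$ or $\mathcal K_j'$.
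\end{itemize}
\end{proposition}

\begin{proof}
The complement of the devices in $H$ is connected. Join interior points of $\mathcal K_j$ and $\mathcal K'_j$ by a simple polygonal line in $H$ whose sides have auxiliary directions and which meets the devices only in an initial and a final segment. After small generic translations of these lines, their inner vertices are admissible and do not lie on the other lines. Put a tiny device at each inner vertex.

In $\mathcal K_j$, link $X_j$ to a very narrow parallel beam about the first side. In each new device, link the beam about the incoming side to a congruent beam about the outgoing side. In $\mathcal K_j'$, link the arriving beam to $X_j$ by the inverse of the composition of the previous maps. Link all the remaining lines of the pencils of $\mathcal S$ to themselves, as in Theorem~\ref{t:main}, and apply Proposition~\ref{p:links}.
\end{proof}

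\subsection{Finitely many directions}

The next theorem confirms the suggestion made in \cite{Pl}, and does so without fractals.

\begin{theorem}\label{t:convex}
Let $D_1\subset\inn D_2$ be convex bodies in $\R^d$, $d\ge2$. For any finite set of directions there is a piecewise smooth body $B$ invisible in these directions, with $D_1\subset B\subset D_2$.
\end{theorem}

\begin{proof}
Take a convex polytope $C$ with $D_1\subset C\subset\inn D_2$, and put $C'=D_2$. For each given direction $v$, tile $v^\perp$ by cubes of diameter $r/2$ and keep those that meet the projection of $C$. Let $X_j$ be the set of lines of direction $v$ through such a cube, and choose $\ell_j\in X_j$ meeting $C$.

Colour the cubes so that cubes of the same colour are more than $2r$ apart. The number of colours needed does not depend on $r$. To each pair (direction, colour) assign its own hypersurface $\{\dist(x,C)=\delta\}\subset H$, also independent of $r$. Centre devices $\mathcal K_j,\mathcal K_j'$ of radius $r$ at the two points where $\ell_j$ meets the assigned hypersurface.

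For small $r$ the devices are disjoint and lie in $H$. Every line of $X_j$ meets the interiors of $\mathcal K_j$ and $\mathcal K_j'$, and can meet $C$ only between them. Lines of the given directions that belong to no $X_j$ miss $C$. So the union of $C$ and the bodies given by Proposition~\ref{p:detour} is invisible.
\end{proof}

\subsection{Countably many directions and points}

We now repeat the construction in infinitely many shells. To make each ray meet only finitely many devices, we arrange them like the Venetian blinds used to construct sets with prescribed projections \cite{Falconer}.

\begin{theorem}\label{t:count}
Let $D_1\subset\inn D_2$ be convex bodies in $\R^d$, $d\ge2$. For any countable set of directions and any countable set of points outside $D_2$ there is a fractal body $B$ invisible in these directions and from these points, with $D_1\subset B\subset D_2$.
\end{theorem}

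\begin{proof}
Adding directions if necessary, list the sources as $O_1,O_2,\dots$. Each pencil carries the Euclidean or the spherical metric and the corresponding measure $|\cdot|$. Take convex polytopes $C_m$ with $D_1\subset C_m\subset\inn C_{m+1}\subset D_2$, and a sequence $i(m)\le m$ that takes every positive integer value infinitely often.

At step $m$ we work in $H_m=\inn C_{m+1}\setminus C_m$, with $\mathcal S=\{O_1,\dots,O_m\}$. For each $i$ we keep an open set $Y_i$ of lines through $O_i$ that have not yet been diverted. Initially it is the shadow of $\inn C_i$.

Let $i=i(m)$, and assume that $Y_i$ is not empty; otherwise skip the step. Choose a compact $Y\subset Y_i$ with $|Y|\ge|Y_i|/2$, such that no line of $Y$ passes through another source of $\mathcal S$ or lies in one of the hyperplanes containing the inadmissible points.

We claim that there is an open set $\Omega\subset H_m$ that is met by every line of $Y$ on both sides of $C_m$, and whose shadow from each $O_k$, $k\le m$, $k\ne i$, has measure less than $2^{-m}$. Start with $\Omega=H_m$ and treat the indices $k$ in turn. Through a point of $\ell\cap\Omega$, where $\ell\in Y$, draw a small closed $(d-1)$-disc in $\Omega$, transversal to $\ell$ and lying in a hyperplane through $O_k$. By compactness, finitely many such discs intercept all lines of $Y$ on both sides of $C_m$. Their shadow from $O_k$ is a compact null set. Replacing $\Omega$ by a small neighbourhood of the discs inside $\Omega$ proves the claim.

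On each $\ell\in Y$ choose two admissible points of $\Omega$, one on each side of $C_m$. Let $\beta(\ell,s)$ be the closed ball of radius $s$ about $\ell$ in the pencil. A device of radius $r$ lies between balls of radii $3r/4$ and $r$. So for all small $s$ there are devices in $\Omega$, centred at the two points, such that the shadows of their interiors from $O_i$ contain $\beta(\ell,s)$ and their own shadows lie in $\beta(\ell,2s)\subset Y_i$.

By Vitali's covering theorem, there are finitely many disjoint balls $\beta(\ell_j,2s_j)$ of this kind with total measure at least $|Y|/2$. Their devices are disjoint. Apply Proposition~\ref{p:detour} with $X_j=\beta(\ell_j,s_j)$, taking the total shadow of the added devices from each source of $\mathcal S$ to be less than $2^{-m}$. Remove the sets $X_j$ from $Y_i$. This multiplies $|Y_i|$ by at most $1-2^{-d-1}$.

Let $B$ be the union of $C_1$ and all the bodies constructed, and fix $k$. The shadow from $O_k$ of the devices of step $m\ge k$ has measure at most $2^{1-m}$ if $i(m)\ne k$. If $i(m)=k$, it has measure at most $2^{-m}$ plus the current value of $|Y_k|$. These values decrease geometrically, so the sum over $m$ is finite. By the Borel--Cantelli lemma, almost every line $\ell$ through $O_k$ meets only finitely many devices.

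Moreover $|Y_k|\to0$. So almost every $\ell$ either misses $C_k$ or belongs to exactly one set $X_j$, chosen at some step $m\ge k$. In the first case it meets only devices of steps $\ge k$, and passes through them unchanged. In the second case it meets only devices of steps $\ge m$ before $\mathcal K_j$ and after $\mathcal K_j'$. It passes through these unchanged and is led around $C_m$ in between. In both cases the particle leaves along $\ell$ after finitely many reflections.
\end{proof}

\begin{remark}\rm
The set of directions in Theorem~\ref{t:count} may be dense. The body is then not closed: its pieces accumulate on the boundary of $\bigcup C_m$, and particles cross this surface. Here we rely on the convention in Definition~1. Theorems~\ref{t:main} and~\ref{t:convex} do not use it.
\end{remark}

\section{Summary}\label{s:sum}

In every dimension $d\ge2$, any finite set of directions and points can be attained by a piecewise smooth body. So there is no maximal number of directions of invisibility, and for $d\ge3$ additional directions do not force additional components. Fractal bodies attain every countable set of directions.

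Several questions remain. Our connected body has many tunnels, and we do not know whether it can be made homeomorphic to a ball, as is possible for one direction \cite{AP}. Paraboloids serve only to make beams parallel and to change their width; can a polyhedron be invisible in an arbitrary finite set of directions? Can a piecewise smooth body in $\R^d$, $d\ge3$, be invisible in infinitely many directions? Finally, the second conjecture of \cite{Pl}, that the invisible trajectories of any body form a set of measure zero, is not addressed by our constructions.

\end{document}
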